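\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{eje}[teor]{Example}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wit}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Is Favard's separation condition necessary?]{Is Favard's separation condition necessary? The exact range of Favard's theorem and of the Fredholm alternative for almost periodic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the almost periodic linear systems for which, under every almost periodic forcing, the existence of a bounded solution implies that of an almost periodic one. This happens if and only if each nontrivial bounded solution of each homogeneous system in the hull stays uniformly away from zero on arbitrarily long intervals. Favard's separation condition turns out to be necessary in dimension one, and in no higher dimension. With the same technique we prove, in every dimension, that the Fredholm alternative holds exactly when the Favard and Sacker--Sell dimensions agree.
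\end{abstract}
\maketitle

\section{Introduction}

One of the oldest problems in the theory of almost periodic differential equations is to decide whether a linear system with almost periodic coefficients,
\begin{equation}\label{ap}
x'=A_0(t)\,x+f_0(t)\,,\quad x\in\R^n,
\end{equation}
has an almost periodic solution as soon as it has a solution bounded on $\R$. Favard~\cite{fava} proved that it does under his \emph{separation condition}: for every $\wit A$ in the hull of $A_0$, every nontrivial bounded solution of $y'=\wit A(t)\,y$ satisfies $\inf_{t\in\R}|y(t)|>0$. For later developments see Zhikov and Levitan~\cite{zhle}, Hu and Mingarelli~\cite{humi} and, for isometric cocycles, Coronel et al.~\cite{conp}.

Some hypothesis is needed, as the scalar examples of Zhikov and Levitan~\cite{zhle} and Johnson~\cite{john} show. Ortega and Tarallo~\cite{orta} unified these examples in a partial converse of Favard's theorem, which requires the separation to fail in a strong way, through solutions tending to $0$ as $t\to\pm\infty$. Campos and Tarallo~\cite{cata} then proved that, with no hypothesis at all, a bounded solution produces almost automorphic solutions for a residual set of systems in the hull. To our knowledge, these works have left open whether Favard's condition is necessary and, if it is not, what the correct condition is.

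A companion problem is the existence of the bounded solution itself. It is necessary that $\langle f_0,w\rangle$ have a bounded primitive for each bounded solution $w$ of the adjoint system, and one speaks of a \emph{Fredholm alternative} when this requirement, imposed over the hull, is also sufficient. After the work of Cieutat and Haraux~\cite{ciha} on systems with a sign, Campos et al.~\cite{cot1,cot2} obtained the alternative whenever two integers, the Favard and Sacker--Sell dimensions, coincide. Their converse is restricted to Sacker--Sell dimension at most two.

In this paper we solve both problems in all dimensions. The approach is suggested by the study of uniform persistence in Obaya and Sanz~\cite{obsa}. They compare an individual system with the family over its hull and show, starting from an equation of Conley and Miller~\cite{comi}, that when persistence is not shared by the whole family it is lost on an invariant residual set. We use the same contrast as a tool for constructions. An exceptional bounded solution is absent from an invariant residual set of systems, and yet any finite piece of it can be reproduced along an orbit in that set, and from there extended to a continuous map on the hull. Invariance lets us do this infinitely many times with almost no interference. An equation of Conley--Miller type is also the basis of our counterexample.

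The paper is arranged as follows. Section~\ref{sec-preli} collects the facts on linear skew-product flows that we need, and proves the extension lemma just described. Section~\ref{sec-favard} deals with Favard's theorem. Theorem~\ref{teor ap} gives the necessary and sufficient condition for its conclusion: separation from zero is needed only on arbitrarily long intervals. Example~\ref{eje main} shows that this is strictly weaker than Favard's condition for every $n\ge2$. Section~\ref{sec-fredholm} contains the characterization of the Fredholm alternative, Theorem~\ref{teor fredholm}. Both characterizations are proved over minimal flows which need not be almost periodic.

\section{Some preliminaries}\label{sec-preli}

Throughout, $\W$ is a compact metric space with a continuous flow $(t,\w)\mapsto\w{\cdot}t$ which is \emph{minimal}, that is, all its orbits are dense. Each orbit then visits each nonempty open set at a \emph{relatively dense} set of times, meaning one which meets all intervals of some fixed length. The flow is \emph{aperiodic} if $\w{\cdot}t\ne\w$ for all $\w$ and all $t\neq0$; otherwise $\W$ is a single orbit. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm on $\R$ or on $\W$. Bounded always means bounded on $\R$.

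The main example is the \emph{hull} $H(g)$ of a Bohr almost periodic map $g$, the uniform closure of its translates. It is a compact abelian group with identity $\w_0=g$, the flow is the translation by the dense one-parameter subgroup $\w_0{\cdot}t$, and $t\mapsto u(\w{\cdot}t)$ is almost periodic for each continuous $u$ on $H(g)$. The flow is aperiodic unless $g$ is periodic or constant (see Fink~\cite{fink}).

Given continuous maps $A:\W\to M_n(\R)$ and $f:\W\to\R^n$, we consider the families
\begin{align}
y'&=A(\w{\cdot}t)\,y\,,\quad \w\in\W\,,\label{hom}\\
x'&=A(\w{\cdot}t)\,x+f(\w{\cdot}t)\,,\quad \w\in\W\,.\label{inh}
\end{align}
Let $\Phi(t,\w)$ be the fundamental matrix of~\eqref{hom} with $\Phi(0,\w)=I$, and let $\tau_t(\w,v)=(\w{\cdot}t,\Phi(t,\w)\,v)$ be the induced linear skew-product flow. If $x$ is a bounded solution of~\eqref{inh} for $\w$ and $\w{\cdot}t_k\to\wit\w$, a subsequence of $x(t_k+\cdot)$ converges locally uniformly to a solution for $\wit\w$ of norm at most $\|x\|$. By minimality, either all systems~\eqref{inh} have bounded solutions or none has.

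Let $C^1(\W)$ be the set of continuous maps $u:\W\to\R^n$ for which $u'(\w)=\frac{d}{dt}u(\w{\cdot}t)|_{t=0}$ exists and is continuous. For $u\in C^1(\W)$ and $z\in C^1(\R,\R^n)$ we put
\[
Lu=u'-A\,u\,,\qquad (L_\w z)(t)=z'(t)-A(\w{\cdot}t)\,z(t)\,.
\]
A \emph{continuous solution} of the family~\eqref{inh} is a map $u\in C^1(\W)$ with $Lu=f$.

Next, define
\[
B(\w)=\{v\mid \Phi(\cdot,\w)\,v \text{ is bounded}\}\,,\qquad U(\w)=\{v\mid \|\Phi(\cdot,\w)\,v\|\le1\}\,.
\]
The \emph{Favard dimension} is $d_F=\min_\w\dim B(\w)$. We denote by $\W_F$ the set of those $\w$ for which every nontrivial bounded solution of~\eqref{hom} has $\inf|y|>0$, so that Favard's condition reads $\W_F=\W$. The next result is essentially due to Tarallo~\cite{tara2} and Campos and Tarallo~\cite{cata}. We give a proof of the form that we use.

\begin{prop}\label{prop generic}
The set $\W_F$ is invariant and residual, and it coincides with $\{\w\mid\dim B(\w)=d_F\}$. There is a $\kappa>0$ such that $\inf|y|\ge\kappa\,\|y\|$ for every bounded solution $y$ of~\eqref{hom} with $\w\in\W_F$.
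\end{prop}

\begin{proof}
Invariance is clear. The map $\w\mapsto U(\w)$ has a compact graph, so it is upper semicontinuous. By Fort's theorem~\cite{fort} it is continuous for the Hausdorff metric at a residual set of points. Fix one such point $\w^*$, write $B=B(\w^*)$, and let $G$ be the closure of $\{(\w^*{\cdot}t,\Phi(t,\w^*)|_B)\mid t\in\R\}$ in $\W\times\mathcal L(B,\R^n)$. The set $G$ is compact, projects onto $\W$, and is invariant under $(\w,Y)\mapsto(\w{\cdot}t,\Phi(t,\w)\,Y)$.

We claim that $Y$ is injective for each $(\w,Y)\in G$. If $\w=\w^*$, then $Y=\lim\Phi(t_k,\w^*)|_B$ with $\w^*{\cdot}t_k\to\w^*$, and hence
\[
Y\,U(\w^*)=\lim\Phi(t_k,\w^*)\,U(\w^*)=\lim U(\w^*{\cdot}t_k)=U(\w^*)\,.
\]
As $U(\w^*)$ spans $B$, the map $Y$ is an automorphism of $B$. For general $\w$, take $s_k$ with $(\w{\cdot}s_k,\Phi(s_k,\w)\,Y)\to(\w^*,\wit Y)\in G$. Then $Yv=0$ implies $\wit Yv=0$, so $v=0$.

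By compactness there is a $c>0$ with $c\,|v|\le|Yv|\le|v|/c$ for all $(\w,Y)\in G$ and $v\in B$. By invariance the same bounds hold for $\Phi(t,\w)\,Yv$, and in particular $YB\subset B(\w)$. Thus $\dim B(\w^*)=d_F$. Moreover, whenever $\dim B(\w)=d_F$ we have $B(\w)=YB$, so that $\w\in\W_F$ and the estimate holds with $\kappa=c^2$. As $\w^*$ was an arbitrary continuity point, $\W_F$ is residual.

Finally, let $\w\in\W_F$ and $\w{\cdot}s_k\to\w^*$. Any limit point of $\Phi(s_k,\w)|_{B(\w)}$ maps $B(\w)$ injectively into $B$, so $\dim B(\w)=d_F$.
\end{proof}

A linear skew-product flow on a finite-dimensional vector bundle has an \emph{exponential dichotomy} if the bundle is the direct sum of two continuous invariant subbundles and there are $C,\alpha>0$ such that $|\Phi(t,\w)\,v|\le Ce^{-\alpha|t|}|v|$ for $t\ge0$ on the first (stable) one and for $t\le0$ on the second (unstable) one. In that case Green's formula gives a bounded solution in the bundle for every bounded continuous forcing term with values in the bundle. We use two classical results.
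\begin{itemize}
\item[(D1)] (Sacker and Sell~\cite{sase1}, Selgrade~\cite{selg}.) Over a compact minimal base, there is an exponential dichotomy if and only if there are no nontrivial bounded orbits.
\item[(D2)] (Sacker and Sell~\cite{sase2}.) The set $\Sigma$ of those $\lambda\in\R$ for which the family $y'=(A(\w{\cdot}t)-\lambda I)\,y$ has no exponential dichotomy is a finite union of disjoint compact intervals. The bundle $\W\times\R^n$ is the direct sum of continuous invariant subbundles, one for each interval. A vector $v\ne0$ lies in the subbundle of an interval exactly when all the limit points of $t^{-1}\log|\Phi(t,\w)\,v|$ as $t\to\pm\infty$ lie in that interval.
\end{itemize}
Let $E^c$ be the subbundle of the interval which contains $0$ (the null bundle if $0\notin\Sigma$), and let $E^h$ be the sum of the others, which has an exponential dichotomy. The \emph{Sacker--Sell dimension} is $d_S=\dim E^c(\w)$. Since $B(\w)\subset E^c(\w)$, we have $d_F\le d_S$, with equality if and only if $B(\w)=E^c(\w)$ for all $\w$.

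We close the section with the lemma which turns a function along one orbit into a map on $\W$. Localization near an orbit segment is a familiar device in the spectral theory of evolution semigroups (see Chicone and Latushkin~\cite{chla}). What matters here is the control of the graph in (iii).

\begin{lema}\label{lema ext}
Assume that the flow is aperiodic. Let $\w_1\in\W$, $T>1$, and let $z\in C^1(\R,\R^n)$ vanish outside $[1-T,T-1]$. Let $N\subset\W\times\R^n$ be an open set containing
\[
\Gamma=\{(\w_1{\cdot}s,\theta\,z(s))\mid |s|\le T,\ 0\le\theta\le1\}\,.
\]
Then, for each $\ep>0$ there is a $u\in C^1(\W)$ such that:
\begin{itemize}
\item[(i)] $\|u\|>\|z\|-\ep$;
\item[(ii)] $\|Lu\|<\|L_{\w_1}z\|+\ep$;
\item[(iii)] $(\w,u(\w))\in N$ for every $\w\in\supp u$.
\end{itemize}
\end{lema}

\begin{proof}
Given $\eta\in(0,\ep)$, take $\delta\in(0,1)$ such that $z$ and $z'$ vary by at most $\eta$ on intervals of length $\delta$. By continuity and aperiodicity, $\w_1$ has a compact neighborhood $D$ such that $\dist(\w{\cdot}s,\w_1{\cdot}s)\le\eta$ for $\w\in D$ and $|s|\le T$, and $D\cap(D{\cdot}r)=\emptyset$ for $\delta\le|r|\le2T$. Consequently, any two points of
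\[
I(\w)=\{s\in[-T,T]\mid \w{\cdot}(-s)\in D\}
\]
differ by less than $\delta$. Choose a continuous $\phi\ge0$ supported in $D$, with $\phi(\w_1)>0$, and normalized so that $m(\w)=\int_{-T}^T\phi(\w{\cdot}(-s))\,ds$ has maximum $1$ on $\W$. Define
\[
u(\w)=\int_\R z(s)\,\phi(\w{\cdot}(-s))\,ds\,.
\]
Since $u(\w{\cdot}t)=\int_\R z(t+s)\,\phi(\w{\cdot}(-s))\,ds$, we have $u\in C^1(\W)$, and $u'$ is given by the same formula as $u$ with $z'$ in place of $z$. Both $u$ and $u'$ vanish outside the compact set $\{\w\mid I(\w)\ne\emptyset\}$. For $s\in I(\w)$,
\begin{equation}\label{close}
\dist(\w,\w_1{\cdot}s)\le\eta\,,\quad |u(\w)-m(\w)\,z(s)|\le\eta\,,\quad |u'(\w)-m(\w)\,z'(s)|\le\eta\,.
\end{equation}
As $0\le m\le1$, $A$ is uniformly continuous and $\Gamma$ is compact, (ii) and (iii) hold if $\eta$ is small enough.

For (i), take $\w_2$ with $m(\w_2)=1$, a time $s_2\in I(\w_2)$, and $t_0\in[1-T,T-1]$ with $|z(t_0)|=\|z\|$. The point $\w_3=\w_2{\cdot}(t_0-s_2)$ satisfies $t_0\in I(\w_3)$ and
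\[
m(\w_3)\ge\int_{s_2-\delta}^{s_2+\delta}\phi(\w_2{\cdot}(-s))\,ds\ge m(\w_2)=1\,.
\]
Hence~\eqref{close} gives $|u(\w_3)|\ge\|z\|-\eta$.
\end{proof}

\section{From bounded to almost periodic solutions: which separation is needed?}\label{sec-favard}

We say that an almost periodic matrix $A_0$ has the \emph{Favard property} if, for every almost periodic $f_0$, system~\eqref{ap} has an almost periodic solution whenever it has a bounded one. This section answers two questions.
\begin{itemize}
\item[(Q1)] Which matrices have the Favard property?
\item[(Q2)] Does the Favard property imply Favard's separation condition?
\end{itemize}

\begin{defi}\label{defi pinched}
A bounded solution $y$ of~\eqref{hom} is \emph{pinched} if the set $\{t\mid |y(t)|\le\ep\}$ is relatively dense for every $\ep>0$. The family~\eqref{hom} is \emph{weakly separated} if none of its systems has a nontrivial pinched solution. Equivalently, for each nontrivial bounded solution $y$ of each system there is an $\ep>0$ such that $|y(t)|>\ep$ on arbitrarily long intervals.
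\end{defi}

Favard's condition clearly implies weak separation. The following reformulation explains the word pinched. For a compact set $P\subset\W\times\R^n$ we write
\[
b_P(\w)=\max\big(\{0\}\cup\{|v|\mid(\w,v)\in P\}\big)\,,
\]
which is an upper semicontinuous function.

\begin{prop}\label{prop pinched}
The family~\eqref{hom} is weakly separated if and only if, for every compact $\tau$-invariant set $P$, the function $b_P$ vanishes either everywhere or nowhere.
\end{prop}

\begin{proof}
If $b_P$ has a zero, each set $\{b_P<\ep\}$ is open and nonempty, so every orbit visits it at a relatively dense set of times. Thus all the solutions in $P$ are pinched, and weak separation gives $b_P\equiv0$.

Conversely, let $y$ be a nontrivial pinched solution and let $P$ be the closure of its orbit. For each $\ep>0$ there is an $l$ such that $\min_{[s,s+l]}|y|\le\ep$ for all $s$. This passes to limits of translates, so the norm of every solution in $P$ has infimum zero. Therefore $b_P=0$ on the nonempty set $\W_F$, although $b_P\not\equiv0$.
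\end{proof}

We first answer (Q1) for families over a minimal flow.

\begin{teor}\label{teor family}
The following statements are equivalent:
\begin{itemize}
\item[(i)] The family~\eqref{hom} is weakly separated.
\item[(ii)] For every $f\in C(\W,\R^n)$, the family~\eqref{inh} has a continuous solution whenever it has bounded solutions.
\end{itemize}
\end{teor}

\begin{proof}
(i)$\Rightarrow$(ii) We start with Favard's minimax argument, as in~\cite{cata}. Let $r$ be the infimum of $\|x\|$ over the bounded solutions of all the systems~\eqref{inh}. By compactness it is attained for some $\w$, and hence for every $\w$. The set
\[
K=\{(\w,x(0))\mid x \text{ solves \eqref{inh} for } \w \text{ and } \|x\|\le r\}
\]
is compact, has nonempty fibers, and is invariant for the flow induced by~\eqref{inh}. Two solutions $x_1,x_2$ in $K$ for the same $\w$ satisfy
\[
\Big|\frac{x_1(t)+x_2(t)}2\Big|^2\le r^2-\frac{|x_1(t)-x_2(t)|^2}{4}\,.
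\]
The definition of $r$ forces $\inf|x_1-x_2|=0$, so $x_1=x_2$ if $\w\in\W_F$.

Now $P=\{(\w,v_1-v_2)\mid(\w,v_1),(\w,v_2)\in K\}$ is compact and $\tau$-invariant, and $b_P=0$ on $\W_F$. By Proposition~\ref{prop pinched}, $b_P\equiv0$. Hence $K$ is the graph of a map, which is continuous because $K$ is compact, and is a solution because $K$ is invariant.

\smallskip
(ii)$\Rightarrow$(i) Assume that (i) fails. Then the nonempty invariant set $\W_F$ is not all of $\W$, so the flow is aperiodic. By Proposition~\ref{prop pinched} and a rescaling, there are a compact $\tau$-invariant set $P$ and a point $\w^*$ such that $b=b_P$ has maximum $1$ and $b(\w^*)=0$. By invariance, $b$ vanishes on the whole orbit of $\w^*$. Fix $(\bar\w,\bar v)\in P$ with $|\bar v|=1$.

As in the examples of~\cite{zhle,orta}, the forcing term will be obtained from a series. We construct maps $u_k\in C^1(\W)$, $k\ge1$, with supports $S_k$, such that, for $\delta_k=2^{-k-2}$:
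\begin{itemize}
\item[(a)] $1/2<\|u_k\|<2$ and $\|Lu_k\|<2^{-k}$;
\item[(b)] $b<\delta_k$ on $S_k$;
\item[(c)] $|u_k|<\delta_j$ on $S_j$ for every $j<k$.
\end{itemize}
Suppose that $u_j$ has been constructed for all $j<k$. The set
\[
N_k=\big(\W\times\{|v|<2\}\big)\setminus\bigcup_{j<k}\big(S_j\times\{|v|\ge\delta_j\}\big)
\]
is open and is preserved by $(\w,v)\mapsto(\w,\theta v)$ for $\theta\in[0,1]$. It contains $P$ because of (b). Take a $C^1$ function $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $|\chi'|\le2^{-k-2}$, null outside some interval $[1-T,T-1]$. The orbit of $(\bar\w,\bar v)$ lies in $N_k$. By continuous dependence and minimality there is a point $\w_1$ \emph{on the orbit of $\w^*$} such that $\tau_t(\w_1,\bar v)\in N_k$ for $|t|\le T$.

Put $z(t)=\chi(t)\,\Phi(t,\w_1)\,\bar v$. Then $\|z\|\ge1$ and
\[
\|L_{\w_1}z\|=\|\chi'\,\Phi(\cdot,\w_1)\,\bar v\|\le2^{-k-1}.
\]
As $b$ vanishes on the orbit of $\w_1$, the open set $N=N_k\cap(\{b<\delta_k\}\times\R^n)$ contains the set $\Gamma$ of Lemma~\ref{lema ext}. That lemma, with $\ep=2^{-k-1}$, provides a map $u_k$ which satisfies (a), (b) and (c).

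Given $\w\in\bigcup_kS_k$, let $k_1<k_2<\cdots$ be the indices $k$ with $\w\in S_k$. By (c), $|u_{k_{i+1}}(\w)|<\delta_{k_i}$, so $\sum_{k\ne k_1}|u_k(\w)|\le\sum_j\delta_j=1/4$. It follows that, for all $\w\in\W$,
\begin{equation}\label{sum}
\sum_{k}|u_k(\w)|\le3\,,\qquad\text{and}\qquad \sum_{j\ne k}|u_j(\w)|\le\frac14\quad\text{if }\ |u_k(\w)|>\frac12\,.
\end{equation}
For each set $J$ of positive integers define
\[
f_J=\sum_{k\in J}Lu_k\,,\qquad x_J(t)=\sum_{k\in J}u_k(\w^*{\cdot}t)\,.
\]
The first series converges uniformly, so $f_J$ is continuous. The second converges pointwise, with partial sums bounded by $3$. By dominated convergence in the integral equations satisfied by the partial sums, $x_J$ is a bounded solution of~\eqref{inh} for $f=f_J$ and $\w=\w^*$.

If $J\ne J'$, take an index $k$ which belongs to just one of them, and a time $t$ with $|u_k(\w^*{\cdot}t)|>1/2$, which exists by (a) and minimality. Then~\eqref{sum} yields
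\begin{equation}\label{apart}
\|x_J-x_{J'}\|>1/4\,.
\end{equation}
On the other hand, if the family with forcing term $f_J$ has a continuous solution, then $x_J$ belongs to
\[
\{t\mapsto u(\w^*{\cdot}t)+\Phi(t,\w^*)\,v\mid u\in C(\W,\R^n),\ v\in B(\w^*)\}\,,
\]
which is separable for the supremum norm. By~\eqref{apart}, this happens for at most countably many sets $J$. For each of the remaining uncountably many, $f_J$ contradicts~(ii).
\end{proof}

For an individual almost periodic system we must also exclude almost periodic solutions whose frequencies are not those of the coefficients.

\begin{teor}\label{teor ap}
An almost periodic matrix $A_0$ has the Favard property if and only if the family $y'=\wit A(t)\,y$, $\wit A\in H(A_0)$, is weakly separated. When it is not, there is an almost periodic $f_0$, with frequency module contained in that of $A_0$, for which~\eqref{ap} has bounded solutions and no almost periodic solution.
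\end{teor}

\begin{proof}
Assume weak separation, and let $f_0$ be such that~\eqref{ap} has a bounded solution. The homogeneous systems over $\W=H(A_0,f_0)$ are those given by $H(A_0)$, so they form a weakly separated family. Theorem~\ref{teor family} gives a continuous solution $u$, and $u(\w_0{\cdot}t)$ is an almost periodic solution of~\eqref{ap}.

If weak separation fails, take $\W=H(A_0)$ and, by Theorem~\ref{teor family}, a map $f$ for which~\eqref{inh} has bounded solutions but no continuous one. The map $f_0(t)=f(\w_0{\cdot}t)$ is almost periodic with module contained in that of $A_0$. Suppose that~\eqref{ap} has an almost periodic solution $x$. We average out its additional frequencies (compare Tarallo~\cite{tara1}).

The projection $\pi:H(A_0,x)\to\W$ is a continuous surjective homomorphism of compact abelian groups. Put $X(\wit A,\wit x)=\wit x(0)$. By passing to limits of translates, $t\mapsto X(\zeta{\cdot}t)$ solves~\eqref{inh} for $\w=\pi(\zeta)$, for each $\zeta\in H(A_0,x)$. Using the normalized Haar measure of $\ker\pi$, define
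\[
u(\pi(\zeta))=\int_{\ker\pi}X(\zeta+\gamma)\,d\gamma\,.
\]
The right-hand side is continuous in $\zeta$ and constant on the fibers of $\pi$, so $u$ is well defined and continuous on $\W$. As $\zeta{\cdot}t+\gamma=(\zeta+\gamma){\cdot}t$, the map $t\mapsto u(\w{\cdot}t)$ is an average of solutions of~\eqref{inh} for $\w$. Thus $u$ is a continuous solution, a contradiction.
\end{proof}

We turn to (Q2). The answer is affirmative for several classes, among them scalar equations and the systems associated with Hill's equation.

\begin{coro}\label{coro}
The Favard property of $A_0$ is equivalent to Favard's separation condition in each of the following cases:
\begin{itemize}
\item[(i)] $d_F=0$, in which case both are equivalent to an exponential dichotomy;
\item[(ii)] $n=1$;
\item[(iii)] $n=2$ and the trace of $A_0$ has a bounded primitive.
\end{itemize}
\end{coro}

\begin{proof}
If $d_F=0$, then $b_P=0$ on $\W_F$ for every compact $\tau$-invariant set $P$. By Proposition~\ref{prop pinched}, weak separation then means that no system has nontrivial bounded solutions, and (i) follows from Theorem~\ref{teor ap} and (D1).

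In the other cases it suffices to see that $d_F\ge1$ implies $\W_F=\W$. For $n=1$ this is immediate from Proposition~\ref{prop generic}. In case (iii), a point $\w\notin\W_F$ would have $\dim B(\w)=2$, so $\Phi(t,\w)$ would be bounded. The boundedness of the primitive of the trace passes to the hull, so Liouville's formula would make $\Phi(t,\w)^{-1}$ bounded as well. This gives $\w\in\W_F$, which is absurd.
\end{proof}

In general, however, the answer to (Q2) is negative.

\begin{eje}\label{eje main}
Choose numbers $4^{-k}\le\lambda_k\le\frac54\,4^{-k}$ and consider the almost periodic function
\[
a(t)=-\sum_{k=0}^\infty2^{-k}\sin(\lambda_kt)\,.
\]
It is limit periodic if $\lambda_k=4^{-k}$, and quasi-periodic if the $\lambda_k$ are taken in $\mathbb Z+\sqrt2\,\mathbb Z$. Like the function in~\cite{comi}, it has zero mean and a divergent primitive. Indeed, all the terms of
\[
-\int_0^ta(s)\,ds=\sum_{k=0}^\infty\frac{2^{-k}}{\lambda_k}\,(1-\cos\lambda_kt)
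\]
are nonnegative. If $4^k\le|t|<4^{k+1}$, then $1\le\lambda_k|t|<5$, and the $k$th term is at least $\frac45\,2^k(1-\cos1)\ge\sqrt{|t|}/6$. Hence $g(t)=\exp\int_0^ta(s)\,ds$ satisfies $g(t)\le e^{-\sqrt{|t|}/6}$ for $|t|\ge1$.

Let $A_0$ be the matrix of the planar system
\begin{equation}\label{planar}
y_1'=a(t)\,y_1\,,\qquad y_2'=y_1\,.
\end{equation}
It corresponds to a disconjugate second order equation, a class studied in~\cite{cot3} in connection with the Fredholm alternative. The bounded solutions
\[
\Big(g(t),\int_{-\infty}^tg(s)\,ds\Big)\qquad\text{and}\qquad\Big(g(t),-\int_t^{\infty}g(s)\,ds\Big)
\]
tend to $0$ as $t\to-\infty$ and as $t\to\infty$, respectively. So Favard's condition fails, and so do its versions on either half-line.

Now let $y$ be a pinched solution of any system in the hull. Its first component has constant sign, so $y_2$ is monotone. Since $y_2$ tends to $0$ along sequences going to $\infty$ and to $-\infty$, we get $y_2\equiv0$, and then $y_1\equiv0$. By Theorem~\ref{teor ap}, \emph{$A_0$ has the Favard property although it does not satisfy Favard's condition.} Adding the equations $y_j'=-y_j$ for $j=3,\ldots,n$ gives an example in each dimension $n\ge2$.
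\end{eje}

\begin{nota}
System~\eqref{planar} also displays a lack of robustness parallel to the one found in~\cite{obsa}. As $a$ has zero mean, Shneiberg's theorem~\cite{shne} says that, for almost every $\wit a\in H(a)$, the primitive $\int_0^t\wit a(s)\,ds$ vanishes along a sequence $t_k\to\infty$. Its exponential is then not integrable, and the only bounded solutions of the corresponding system are the constants $(0,c)$. Thus $d_F=1$, and the invariant residual set $\W_F$ has full measure. For the systems in $\W_F$, under any almost periodic forcing, \emph{all} bounded solutions are almost periodic. For~\eqref{planar} itself this is false even with null forcing.
\end{nota}

The next example shows that the obstruction in Theorem~\ref{teor ap} may be present when there are no homoclinic solutions, on which the result in~\cite{orta} depends.

\begin{eje}
Let $\mu_k=2\pi/k!$ and $a(t)=-\sum_{k\ge1}\mu_k\sin\mu_kt$. The equation $y'=a(t)\,y$ has the bounded solution $\exp\big(-\sum_k(1-\cos\mu_kt)\big)$. Its infimum is $0$, because the terms of the series are nonnegative and each has mean value $1$. By Corollary~\ref{coro}~(ii), $a$ does not have the Favard property. Nevertheless,
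\[
\Big|\int_t^{t+m!}a(s)\,ds\Big|\le m!\sum_{k>m}\mu_k\le\frac{2\pi}m\quad\text{for all } t\in\R,\ m\geq 1\,,
\]
and the same holds over the hull. So no nontrivial solution of any equation in the hull tends to $0$ in either direction of time.
\end{eje}

\section{The Fredholm alternative in arbitrary dimension}\label{sec-fredholm}

Consider the adjoint family
\begin{equation}\label{adj}
w'=-A(\w{\cdot}t)^Tw\,,\quad\w\in\W\,,
\end{equation}
and let $B^*(\w)$, $U^*(\w)$ and $\W_F^*$ be the sets associated with it as in Section~\ref{sec-preli}. If $x$ solves~\eqref{inh} and $w$ solves~\eqref{adj}, then $\langle x,w\rangle'=\langle f(\w{\cdot}t),w\rangle$. Hence the following condition is necessary, for every $\w$, in order that~\eqref{inh} have bounded solutions:
\begin{itemize}
\item[$(O_\w)$] $\int_0^t\langle f(\w{\cdot}s),w(s)\rangle\,ds$ is bounded for each bounded solution $w$ of~\eqref{adj} for $\w$.
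\end{itemize}
We also use a uniform version of this condition, namely the finiteness of
\[
[f]=\sup\Big\{\Big|\int_0^t\langle f(\w{\cdot}s),w(s)\rangle\,ds\Big|\ \Big|\ t\in\R,\ \w\in\W,\ w\text{ solves \eqref{adj} for }\w,\ \|w\|\le1\Big\}.
\]
The sufficiency of (i) in the next theorem is due to Campos et al.~\cite{cot1}, and we include the short argument. The new assertion is (iii)$\Rightarrow$(i), which needs neither a bound on $d_S$ nor any separation hypothesis.

\begin{teor}\label{teor fredholm}
If the minimal flow on $\W$ is aperiodic, the following statements are equivalent:
\begin{itemize}
\item[(i)] $d_F=d_S$.
\item[(ii)] The family~\eqref{inh} has a continuous solution for each $f\in C(\W,\R^n)$ which satisfies $(O_\w)$ for at least one $\w$.
\item[(iii)] The family~\eqref{inh} has bounded solutions for each $f\in C(\W,\R^n)$ with $[f]<\infty$.
\end{itemize}
\end{teor}

\begin{proof}
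(i)$\Rightarrow$(ii) Here $B(\w)=E^c(\w)$ for all $\w$. By Proposition~\ref{prop generic}, $\W_F=\W$ and $|\Phi(t,\w)\,v|\le|v|/\kappa$ on $E^c$. Let $Q(\w)$ be the projection onto $E^c(\w)$ along $E^h(\w)$, and fix $\w$ such that $(O_\w)$ holds. The matrix $Q(\w)\,\Phi(t,\w)^{-1}=\Phi(-t,\w{\cdot}t)\,Q(\w{\cdot}t)$ is bounded, and its rows are solutions of~\eqref{adj}. Therefore
\[
\Phi(t,\w)\int_0^tQ(\w)\,\Phi(s,\w)^{-1}f(\w{\cdot}s)\,ds
\]
is a bounded solution for the forcing term $Qf$. The dichotomy on $E^h$ gives one for $(I-Q)f$. Their sum is a bounded solution of~\eqref{inh}, and Theorem~\ref{teor family} applies.

The implication (ii)$\Rightarrow$(iii) is obvious. We prove (iii)$\Rightarrow$(i) in four steps. Fix a point $\w^*$ in the residual set $\W_F\cap\W_F^*$, and a constant $\kappa$ valid in Proposition~\ref{prop generic} for both~\eqref{hom} and~\eqref{adj}. Let $d=\dim B^*(\w^*)$, and let $\Psi(t)$ be the $n\times d$ matrix solution of~\eqref{adj} for $\w^*$ whose columns at $t=0$ form a fixed orthonormal basis of $B^*(\w^*)$. Then
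\begin{equation}\label{psi}
\kappa\,|\xi|\le|\Psi(t)\,\xi|\le|\xi|/\kappa\quad\text{for } t\in\R,\ \xi\in\R^d.
\end{equation}
If $d=0$, the orthogonality conditions below are void and $\widehat\W=\W$.

\smallskip\noindent
\textbf{Step 1}: there is a $C_1$ such that
\begin{equation}\label{apriori}
\|z\|\le C_1\,\|L_{\w^*}z\|
\end{equation}
for every compactly supported $z\in C^1(\R,\R^n)$ with $\Psi(t)^Tz(t)\equiv0$.

As $[\,\cdot\,]$ is a supremum of continuous seminorms on $C(\W,\R^n)$, the space $W=\{f\mid[f]<\infty\}$ is complete for the norm $\|f\|+[f]$. The pairs $(f,x)$, where $f\in W$ and $x$ is a bounded solution of~\eqref{inh} for $\w^*$, form a closed subspace of $W\times C_b(\R,\R^n)$. By (iii) it projects onto $W$. The open mapping theorem gives a $C$ such that each $f\in W$ has a solution $x$ for $\w^*$ with
\begin{equation}\label{open}
\|x\|\le C\,(\|f\|+[f])\,.
\end{equation}

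The function $p(\w,v)=\max\{|\langle v,\eta\rangle|\mid\eta\in U^*(\w)\}$ is upper semicontinuous on $\W\times\R^n$, since $U^*$ has a compact graph. Let $z$ be as stated, null outside $[1-T,T-1]$, and let $\ep>0$. We have $p(\w^*{\cdot}s,\theta z(s))=0$ for all $s$ and $\theta$. So Lemma~\ref{lema ext} applies with $\w_1=\w^*$ and
\[
N=\{(\w,v)\mid p(\w,v)<\ep,\ \w\ne\w^*{\cdot}(T+1)\}\,.
\]
The resulting map $u$ satisfies $u(\w^*{\cdot}(T+1))=0$ and $p(\w,u(\w))<\ep$ for all $\w\in\W$.

If $w$ solves~\eqref{adj} for $\w$ and $\|w\|\le1$, then $w(t)\in U^*(\w{\cdot}t)$, and $\langle Lu(\w{\cdot}t),w(t)\rangle$ is the derivative of $\langle u(\w{\cdot}t),w(t)\rangle$. Hence $[Lu]\le2\ep$. Applying~\eqref{open} to $f=Lu$, we get a solution $x$ with $\|x\|\le C\,(\|L_{\w^*}z\|+3\ep)$. The difference $y(t)=u(\w^*{\cdot}t)-x(t)$ is a bounded solution of~\eqref{hom} for $\w^*\in\W_F$, so $\kappa\,\|y\|\le|y(T+1)|\le\|x\|$. As the orbit of $\w^*$ is dense,
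\[
\|z\|-\ep<\|u\|\le\|x\|+\|y\|\le(1+1/\kappa)\,C\,(\|L_{\w^*}z\|+3\ep)\,.
\]
Letting $\ep\to0$ proves~\eqref{apriori}.

\smallskip\noindent
\textbf{Step 2}: an exponential dichotomy over an extension of $\W$.

The spaces $B^*(\w)$ are not yet known to vary continuously, so we enlarge the base. The closure of $\{(\w^*{\cdot}t,\Psi(t))\mid t\in\R\}$ is compact, and it is invariant for the flow $(\w,Y){\cdot}t=(\w{\cdot}t,Y(t))$, where $Y(t)$ is the matrix solution of~\eqref{adj} with $Y(0)=Y$. Let $\widehat\W$ be a minimal subset of this closure. It projects onto $\W$, and all its matrices satisfy the bounds~\eqref{psi}. Therefore $V(\w,Y)=\ker Y^T$ defines a continuous vector bundle over $\widehat\W$. It is invariant for~\eqref{hom}, because $Y(t)^Ty(t)$ is constant for every solution $y$.

Suppose that $v\in V(\w,Y)$ and that $y(t)=\Phi(t,\w)\,v$ is bounded. Take $t_k$ with $(\w^*{\cdot}t_k,\Psi(t_k))\to(\w,Y)$. The orthogonal projections $v_k$ of $v$ onto $\ker\Psi(t_k)^T$ converge to $v$. For any compactly supported $C^1$ function $\chi$ with $\chi(0)=1$, the map
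\[
z_k(t)=\chi(t-t_k)\,\Phi(t-t_k,\w^*{\cdot}t_k)\,v_k
\]
is admissible in~\eqref{apriori}, so that
\[
|v_k|\le C_1\sup_t|\chi'(t)|\,|\Phi(t,\w^*{\cdot}t_k)\,v_k|\,.
\]
The supremum involves only a fixed compact interval, and in the limit $|v|\le C_1\|\chi'\|\,\|y\|$. Since $\|\chi'\|$ can be made arbitrarily small, $v=0$. By (D1), the bundle $V$ has an exponential dichotomy, with some exponent $\alpha>0$.

\smallskip\noindent
\textbf{Step 3}: for each $(\w,Y)\in\widehat\W$ and $\xi\in\R^d$ there is a bounded solution $y^c$ of~\eqref{hom} for $\w$ with $Y(t)^Ty^c(t)\equiv\xi$.

The map $q(t)=Y(t)\,(Y(t)^TY(t))^{-1}\xi$ and its derivative are bounded, and $Y(t)^Tq(t)\equiv\xi$. Differentiating this identity gives $Y(t)^T(L_\w q)(t)=0$. Thus $L_\w q$ is a bounded forcing term with values in $V$. By Step~2 there is a bounded $h$, with values in $V$, such that $L_\w h=L_\w q$. We take $y^c=q-h$. Note that $y^c\equiv0$ if $\xi=0$, by Step~2, and that $|y^c(t)|\ge\kappa\,|\xi|$ in any case.

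\smallskip\noindent
\textbf{Step 4}: conclusion.

Let $y$ be a nontrivial solution of~\eqref{hom} for any $\w$, and choose $Y$ with $(\w,Y)\in\widehat\W$. Step~3 with $\xi=Y^Ty(0)$ gives $y=y^c+y^s+y^u$, where $y^s$ and $y^u$ lie in the stable and unstable subbundles of $V$. If $y^u\ne0$, then $|y(t)|\ge c\,e^{\alpha|t|}$ for some $c>0$ and all large positive $t$. If $y^s\ne0$, the same holds for all large negative $t$. Otherwise $y=y^c$ is bounded and $\inf|y|>0$.

In all three cases $e^{-\lambda t}y(t)$ is unbounded for $0<|\lambda|<\alpha$. By (D1), $\Sigma\cap(-\alpha,\alpha)\subset\{0\}$. By (D2), the nontrivial solutions in $E^c$ then satisfy $t^{-1}\log|y(t)|\to0$ as $t\to\pm\infty$, so they fall in the third case. Hence $E^c(\w)=B(\w)$ for all $\w$, that is, $d_F=d_S$.
\end{proof}

The usual form of the alternative, in which $(O_\w)$ is required for all $\w$, lies between (ii) and (iii), so it is equivalent to both. For an individual system we obtain the following statement, where $d_F$ and $d_S$ are computed over $H(A_0)$.

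\begin{coro}
For an almost periodic matrix $A_0$ the following are equivalent:
\begin{itemize}
\item[(i)] $d_F=d_S$.
\item[(ii)] System~\eqref{ap} has an almost periodic solution for every almost periodic $f_0$ such that $\langle\wit f,w\rangle$ has a bounded primitive whenever $(\wit A,\wit f)\in H(A_0,f_0)$ and $w$ is a bounded solution of $w'=-\wit A(t)^Tw$.
\end{itemize}
The equivalence remains true if in {\rm(ii)} one asks only for a bounded solution, or imposes the condition only on the pair $(A_0,f_0)$.
\end{coro}

\begin{proof}
Fix an almost periodic function $g$ which is not periodic. Enlarging the hull does not change the set of homogeneous systems, so by (D1) and (D2) it changes neither $d_F$ nor $d_S$. If (i) holds, Theorem~\ref{teor fredholm}~(ii) over $H(A_0,f_0,g)$ gives every version of (ii). Conversely, let $\W=H(A_0,g)$ and $[f]<\infty$. Then $f_0(t)=f(\w_0{\cdot}t)$ satisfies the hypothesis of every version of (ii). So each version implies Theorem~\ref{teor fredholm}~(iii), and hence~(i).
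\end{proof}

We finish with two comments. First, the results order the three notions considered in the paper: the Fredholm alternative implies Favard's condition, which implies the Favard property. Neither implication can be reversed, as shown by the system $y_1'=0$, $y_2'=y_1$ (for which $\W_F=\W$, $d_F=1$ and $d_S=2$) and by Example~\ref{eje main}. Second, the forcing terms produced by our proofs are only continuous on the hull. For smooth quasi-periodic systems, we do not know whether the same characterizations hold when the forcing terms are required to be smooth on the torus.

\end{document}
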